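\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\lan}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\val}{val}
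\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\mf}{MF}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Equivariant homological mirror symmetry for toric manifolds]{Equivariant Homological Mirror Symmetry for Semi-projective Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equivariant Floer $A_\infty$ category of any semi-projective toric manifold is Morita equivalent to the category of matrix factorizations of its equivariant Landau-Ginzburg potential. The manifold need not be compact or Fano, the critical points may be degenerate, and the branes may have any rank. We also prove the version in which the equivariant parameters of a subtorus are kept as variables, at every level of its moment map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

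Let $X$ be a toric manifold of complex dimension $n$, acted on by the compact torus $\TT$. Following Givental \cite{Giv}, the mirror of $X$ together with this action is the multivalued function
\[
F=f-\lambda_1\log y_1-\cdots-\lambda_n\log y_n ,
\]
where $f$ is the Landau-Ginzburg potential of $X$ and the $\lambda_j$ are equivariant parameters. The function $f$ counts holomorphic disks bounded by a moment fiber \cite{CO,FOOO1}, and the logarithms come from equivariant Floer theory \cite{KLZ}.

Futaki-Sanda \cite{FS} used the Cartan model to build an $A_\infty$ category of equivariant Lagrangian branes. For $X=\C$ and $X=\C P^1$, and $\lambda$ of positive valuation, they showed that it is Morita equivalent to a category $\br(F)$ of matrix factorizations. Xiao \cite{Xiao} constructed the equivariant Floer algebra of a fiber in any compact toric manifold and located the fibers with nonzero cohomology. To our knowledge, the equivalence of \cite{FS} has not been established in higher dimensions.

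More is known without the group action. Cho-Hong-Lau \cite{CHL} proved homological mirror symmetry for the fibers of compact toric Fano manifolds with their localized mirror functor, and Tu \cite{Tu} studied compact toric manifolds through Koszul duality over the Novikov ring. That the fibers split-generate the Fukaya category is due to Evans-Lekili \cite{EL} in the monotone case, and to Abouzaid-Fukaya-Oh-Ohta-Ono \cite{AFOOO} for all compact toric manifolds.

Our first result extends the theorem of \cite{FS} to all semi-projective toric manifolds, and to a larger class of branes.

\begin{theorem}[Theorem \ref{main} and Corollary \ref{numerical}]\label{intro1}
Let $X$ be a semi-projective toric manifold, and let $\lambda_1,\dots,\lambda_n$ be elements of the maximal ideal of the Novikov ring. Let $\F$ be the equivariant Floer category of all moment fibers, with branes of any rank and all weak bounding cochains. There is a cohomologically fully faithful $A_\infty$ functor $\F\to\br(F)$ whose image split-generates. The rank one brane attached to a critical point of $F$, degenerate or not, goes to the stabilized residue field of that point up to shift. These finitely many branes split-generate $\F$.
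\end{theorem}

Here $\br(F)$ is formed from the critical points over the interior of the moment polyhedron. If $X$ is semi-Fano, there are no others. If $X$ is Fano, $F$ is exactly Givental's function. The hypothesis on $\lambda$ cannot be removed (Remark \ref{sharp}).

One can also keep the equivariant parameters of a subtorus $G\subset\TT$ as variables. Teleman \cite{Tel} predicted that the mirror is then the restriction of $F$ to a fiber $Y_t$ of the projection to the dual torus of $G$. For work on this prediction see \cite{LLL,LS,CHLL}. A corresponding category of matrix factorizations appears in \cite[Appendix B]{FS}, without a Floer-theoretic counterpart. Our second result supplies one.

\begin{theorem}[Theorem \ref{main} and Corollary \ref{gauged}]\label{intro2}
Let $X$ and $\lambda$ be as above. For every subtorus $G$ of rank $r$ and every level $t$, the $G$-equivariant Floer category of moment fibers at level $t$, with unevaluated parameters $s_1,\dots,s_r$, is Morita equivalent to the category of matrix factorizations with finite support of
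\[
F-s_1\log(y_1/t_1)-\cdots-s_r\log(y_r/t_r).
\]
If $r<n$ and $\val t$ is a regular value of the moment map of $G$, its split-closed derived category is $[\br(F|_{Y_t})]$.
\end{theorem}

Singular values and non-isolated critical loci are allowed in the first assertion. Every compact connected $\TT$-invariant Lagrangian is a moment fiber, so Theorem \ref{intro1} omits no such Lagrangian. A proper subtorus preserves other Lagrangians too, and Theorem \ref{intro2} makes no claim about them.

The formula for our functor is that of Cho-Hong-Lau, and viewing it as a deformation of Koszul duality goes back to Tu. Smith \cite{Smi} used the same functor to identify a degree-lowering deformation of an exterior algebra with the endomorphism algebra of a stabilized point. His theorem gives another way to compute the endomorphisms of a single rank one brane in Theorem \ref{intro1}. Our argument uses the energy in place of the degree. The Koszul homotopy loses only a small amount of energy on a polydisk of radius close to one, so the functor is fully faithful over such polydisks, for branes of every rank and with the equivariant parameters as coefficients. On a polydisk the coordinate ring is Noetherian, and we can localize at the critical points. Generation of $\F$ is a consequence, and no open-closed map is needed.

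Section \ref{alg} contains the algebraic part of the proof. Section \ref{floer} collects the facts about holomorphic disks that we use and defines $\F$. Section \ref{mfs} defines $\br(F)$, and Section \ref{hms} proves the theorems. Appendix \ref{app} locates the critical points.

\medskip
\noindent{\bf Notations.}\\
$\LL\supset\LL_0\supset\LL_+$ : the Novikov field over $\C$ in the variable $T$, its valuation ring, and the maximal ideal. The field $\LL$ is complete and algebraically closed.\\
$\LL_0\lan{Z}$ : the $T$-adic completion of the polynomial ring $\LL_0[Z]$.\\
$N$, $M$ : dual lattices of rank $n\ge1$, with dual bases $e_j$ and $\theta_j$.\\
$E=\bigwedge M_\C$. As operators on $E$, $\theta_j$ is the exterior product, $i_v$ is the contraction with $v$, and $\iota_j=i_{e_j}$.\\
$|a|'=|a|-1$ : the shifted degree. Categories are $\Z/2\Z$-graded.

\section{Algebraic preliminaries}\label{alg}

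We follow the signs of \cite{FS}. The $A_\infty$ relations carry the sign $(-1)^{|a_1|'+\cdots+|a_i|'}$, and a unit satisfies $\m_2(1,a)=(-1)^{|a|}\m_2(a,1)=a$ and is killed by all other $\m_k$. A dg category $\mathcal C$ gives an $A_\infty$ category $\mathcal C_\infty$ with $\mathcal C_\infty(P,P')=\mathcal C(P',P)$, $\m_1=d$ and $\m_2(g,g')=(-1)^{|g|}gg'$.

\subsection{A perturbation lemma}

\begin{lemma}\label{pert}
Let $C^\circ$ be a graded, torsion-free, $T$-adically complete $\LL_0$-module, and $C=C^\circ\otimes_{\LL_0}\LL$. Let $d=d^0+T^\epsilon d'$ be a differential on $C$ with $d'C^\circ\subset C^\circ$. Suppose that an odd linear map $h$ satisfies $d^0h+hd^0=1$ and $hC^\circ\subset T^{-\delta}C^\circ$, where $0\le\delta<\epsilon$. Then $(C,d)$ is contractible. If $\delta=0$, it has a contraction preserving $C^\circ$.
\end{lemma}

\begin{proof}
The operator $U=dh+hd$ commutes with $d$, and $U-1$ maps $C^\circ$ into $T^{\epsilon-\delta}C^\circ$. So $U$ is inverted by a geometric series, and $hU^{-1}$ is a contraction.
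\end{proof}

\subsection{Deformations of the exterior algebra}

Fix $0\le r\le n$ and $\lambda=\sum\lambda_je_j\in N\otimes\LL_+$. Put
\[
R=\LL_0\lan{s_1,\dots,s_r},\qquad S=R[[x_1,\dots,x_n]],
\]
\[
\nu=\sum_{j=1}^n\nu_je_j=\lambda+\sum_{j\le r}s_je_j,\qquad \bx=\sum_{j=1}^nx_j\theta_j .
\]
Both rings are torsion-free and $T$-adically complete. On $A=R\otimes_\C E$ consider the operations $\m_1^0=-i_\nu$, $\m_2^0(a,a')=(-1)^{|a|}a\wedge a'$, and $\m^0_k=0$ for $k\neq1,2$.

\begin{definition}\label{adm}
A curved $A_\infty$ structure $\{\m_k\}_{k\ge0}$ on $A$ over $R$, with unit $1$, is \emph{admissible} with potential $W\in S$ if
\begin{enumerate}
\item[(A1)] there is $\epsilon>0$ such that $\m_k\equiv\m_k^0 \pmod{T^\epsilon}$ for all $k$, and
\item[(A2)] $\sum_k\m_k(\bx,\dots,\bx)=W\cdot1$.
\end{enumerate}
\end{definition}

Fix such a structure. Note that $W\equiv-\lan{\bx,\nu}$ modulo $T^\epsilon$. For finite-dimensional graded complex vector spaces $V_i$ and $\phi_i\in\Hom(V_i,V_{i-1})$, extend the operations by
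\[
\m_k(a_1\otimes\phi_1,\dots,a_k\otimes\phi_k)=(-1)^{\sum_{i<j}|\phi_i||a_j|'}\,\m_k(a_1,\dots,a_k)\otimes\phi_1\cdots\phi_k .
\]

\begin{definition}
A \emph{brane} is a pair $B=(V,b)$, with $V\ne0$ as above and $b\in A\otimes\End V$ an odd element divisible by a positive power of $T$, such that
\[
\sum_k\m_k(b,\dots,b)=c\cdot1\otimes\id_V\quad\text{for some }c\in\LL_0 .
\]
We call $c$ the curvature of $B$. The $A_\infty$ category $\Tw(A)$ has the branes as objects. The morphism space from $B_0$ to $B_1$ is $A\otimes\Hom(V_1,V_0)$ if the curvatures agree, and is zero otherwise. For $k\ge1$ the operations are
\begin{equation}\label{twist}
\m_k^b(a_1,\dots,a_k)=\sum_{l_0,\dots,l_k\ge0}\m_{k+l_0+\cdots+l_k}(b_0^{\otimes l_0},a_1,b_1^{\otimes l_1},\dots,a_k,b_k^{\otimes l_k}).
\end{equation}
We write $HF(B_0,B_1)$ for the cohomology of $\Tw(A)(B_0,B_1)\otimes_{\LL_0}\LL$.
\end{definition}

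\begin{lemma}\label{proper}
$HF(B_0,B_1)$ is finite-dimensional over $\LL$.
\end{lemma}

\begin{proof}
We may assume that the curvatures agree. Let $(C,d)$ be the morphism complex over $\LL$. Modulo a positive power of $T$, the differential is the Koszul differential $d^0=-\sum_{j\le r}s_j\iota_j$. Give weight one to $s_j$ and $\theta_j$ for $j\le r$. The projection $\pi$ to weight zero has finite rank. Let $h$ be $-w^{-1}\sum_{j\le r}\theta_j\,\partial/\partial s_j$ in weight $w>0$, and zero in weight zero. Then $d^0h+hd^0=1-\pi$.

As in Lemma \ref{pert}, $U=dh+hd$ is an invertible operator minus $\pi$. Its kernel and cokernel are thus finite-dimensional, and so is the cohomology of its cone. Since $U$ is null-homotopic, that cone is isomorphic to $C\oplus C[1]$.
\end{proof}

\subsection{Koszul duality}

For an element $w$ of a commutative ring, $\mf(w)$ denotes the dg category of graded free modules of finite rank with an odd endomorphism $D$ such that $D^2=w$. The differential on morphisms is $dg=Dg-(-1)^{|g|}gD$.

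After extending scalars to $S$, the pair $(\C,\bx)$ behaves as a brane of curvature $W$, and \eqref{twist} still converges with $b_k=\bx$. For a brane $B=(V,b)$ of curvature $c$, let $\K(B)=S\otimes E\otimes V$ be the space of morphisms from $B$ to $(\C,\bx)$, and let $D_B$ be the operator $\m_1^b$ on it. The $A_\infty$ relation with one input reads $D_B^2+c-W=0$. So $\K(B)$ is an object of $\mf(W-c)$.

For composable morphisms $a=(a_1,\dots,a_k)$ put $\|a\|=\sum|a_i|'$ and define, as in \cite{CHL},
\[
\Psi_k(a)(e)=(-1)^{\|a\|+1}\,\m^b_{k+1}(a_1,\dots,a_k,e),\qquad e\in\K(B_k).
\]

\begin{lemma}
The maps $\Psi_k$ form an $A_\infty$ functor from the branes of curvature $c$ to $\mf(W-c)_\infty$.
\end{lemma}

\begin{proof}
Consider the $A_\infty$ relation with inputs $(a,e)$, where $k\ge1$. The terms containing a curvature vanish by unitality. Write the rest as $\Sigma_1+\Sigma_2=0$, where $\Sigma_2$ collects the terms in which $e$ enters the inner operation. The side of the functor equation which involves the operations of $\Tw(A)$, evaluated on $e$, is $(-1)^{\|a\|}\Sigma_1$. The parity of $\Psi_k(a)$ is $\|a\|+1$, so the other side is
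\[
\Big(d\Psi_k(a)+\sum_{a=(a',a'')}(-1)^{\|a'\|+1}\Psi(a')\Psi(a'')\Big)(e)=-(-1)^{\|a\|}\Sigma_2 .\qedhere
\]
\end{proof}

For $\delta>0$ set
\[
\OO_\delta^\circ=\LL_0\lan{s_1,\dots,s_r,T^{-\delta}x_1,\dots,T^{-\delta}x_n},\qquad \OO_\delta=\OO_\delta^\circ\otimes_{\LL_0}\LL .
\]
Then $S\subset\OO^\circ_\delta$. The ring $\OO_\delta$ is a Tate algebra. It is Noetherian, its maximal ideals are the points of $\LL_0^r\times(T^\delta\LL_0)^n$, and its completions at these points are formal power series rings \cite{BGR}.

\begin{proposition}\label{ff}
Let $B_0,B_1$ be branes with the same curvature. For all sufficiently small $\delta>0$, the map
\[
\Psi_1\colon \Tw(A)(B_0,B_1)\otimes_{\LL_0}\LL\longrightarrow H_\delta:=\Hom_S(\K(B_1),\K(B_0))\otimes_S\OO_\delta
\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose $\epsilon$ so that (A1) holds and $T^\epsilon$ divides $b_0$ and $b_1$, and let $\delta<\epsilon$. Identify $H_\delta$ with $\OO_\delta\otimes\End E\otimes\Hom(V_1,V_0)$ by the Koszul sign rule. Modulo $T^\epsilon$ we have
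\[
\m_1^b\equiv-i_\nu,\qquad D_{B_i}\equiv D^0:=\sum_jx_j\theta_j-i_\nu,\qquad \Psi_1\equiv\jmath ,
\]
where $\jmath(a\otimes\phi)=(a\wedge{})\otimes\phi$. The errors are $T^\epsilon$ times maps defined over $R$ or $S$. The factor $\Hom(V_1,V_0)$ is inert in the next computation, and we omit it.

The products $\theta_J\iota_K$, for $J,K\subset\{1,\dots,n\}$, form a basis of $\End E$. The derivation $d^0=[D^0,\cdot\,]$ satisfies $d^0\theta_j=-\nu_j$ and $d^0\iota_j=x_j$. Hence $(H_\delta,d^0)$ is a completed tensor product of $(A,-i_\nu)$ with the Koszul complex of $x_1,\dots,x_n$. Define continuous $R$-linear maps by $\pi(g)=g(1)|_{x=0}$ and
\begin{equation}\label{homotopy}
h(x^\alpha\theta_J\iota_K)=\frac{(-1)^{|J|}}{|\alpha|+|K|}\sum_j\frac{\partial x^\alpha}{\partial x_j}\,\theta_J\iota_j\iota_K ,
\end{equation}
where the right side is zero if $\alpha=0$. Euler's identity gives $d^0h+hd^0=1-\jmath\pi$. Moreover $\pi d^0=-i_\nu\pi$, $\pi\jmath=1$, $h\jmath=0$ and $\pi h=0$.

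The cone of $\Psi_1$ has differential $\partial(a,g)=(-\m_1^ba,\Psi_1a+dg)$. Let $\partial^0(a,g)=(i_\nu a,\jmath a+d^0g)$ and $\tilde h(a,g)=(\pi g,hg)$. The identities above give $\partial^0\tilde h+\tilde h\partial^0=1$. Let $C^\circ$ be the lattice in the cone with coefficients in $R$ and $\OO_\delta^\circ$. Then $(\partial-\partial^0)C^\circ\subset T^\epsilon C^\circ$. Also $\tilde hC^\circ\subset T^{-\delta}C^\circ$, since \eqref{homotopy} has complex coefficients and contains one derivative. By Lemma \ref{pert} the cone is contractible.
\end{proof}

Next we identify the image of a rank one brane. Compare \cite{CHL,Smi}, where the degree filtration is used for this purpose.

\begin{proposition}\label{koszul}
Let $a\in\LL_+^n$ be such that $c=W|_{x=a}$ lies in $\LL_0$, and let $B=(\C,\sum a_j\theta_j)$. There are $w_j\in S$ with $W-c=\sum(x_j-a_j)w_j$ such that $\K(B)$ is isomorphic to
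\[
\K'=\Big(S\otimes E,\ D'=\sum_j(x_j-a_j)\theta_j+\sum_jw_j\iota_j\Big).
\]
\end{proposition}

\begin{proof}
By (A2), $B$ is a brane of curvature $c$. Choose $\epsilon$ so that (A1) holds and $T^\epsilon$ divides every $a_j$. Put $\xi_j=x_j-a_j$, so that $S=R[[\xi]]$. Since $W\equiv-\lan{\bx,\nu}$, we can write $W-c=\sum\xi_jw_j$ with $w_j\equiv-\nu_j$ modulo $T^\epsilon$. Then $D'$ and $D_B$ are both congruent to $\sum\xi_j\theta_j-i_\nu$.

On $H=\Hom_S(\K',\K(B))=S\otimes\End E$, define $d^0$, $\pi$ and $h$ as in the previous proof, with $\xi$ in place of $x$. The element $D'(1)$ vanishes at $\xi=0$, and $D_B|_{\xi=0}$ is the differential $\m_1^b$ of $\Tw(A)(B,B)$. Therefore $\pi d=\m_1^b\pi$. The direct summand $Z=\ker\pi$ is thus preserved by $d$, $d^0$ and $h$, and $d^0h+hd^0=1$ on it. Lemma \ref{pert} with $\delta=0$ gives a $\LL_0$-linear contraction of $(Z,d)$.

Now $d(\id)=D_B-D'$ is closed and divisible by $T^\epsilon$. It lies in $Z$, because $\pi d(\id)=\m_1^b(1)=0$. So $d(\id)=dz$ for some even $z\in T^\epsilon Z$. The morphism $\id-z$ is closed, even and invertible.
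\end{proof}

\section{Equivariant Floer theory}\label{floer}

\subsection{Toric manifolds}

Let $\Sigma$ be a smooth fan in $N_\R$ with convex support of full dimension, and let $v_1,\dots,v_m$ be the primitive generators of its rays. Suppose that $\Sigma$ is the normal fan of
\[
P=\{u\in M_\R\mid \ell_i(u):=\lan{u,v_i}+\varphi_i\ge0,\ i=1,\dots,m\}.
\]
The associated toric K\"ahler manifold $X$ is called semi-projective. It is Fano (resp.\ semi-Fano) if $c_1$ is positive (resp.\ nonnegative) on all compact curves. For $u$ in the interior of $P$, let $L_u$ be the moment fiber with its standard spin structure. The $\TT$-invariant complex forms on $L_u$ are identified with $E$.

Intersection with the toric divisors identifies $H_2(X,L_u)$ with $\Z^m$. We denote the standard basis by $\beta_1,\dots,\beta_m$. A class $\beta=(\beta^i)$ has boundary $\partial\beta=\sum\beta^iv_i$, Maslov index $\mu(\beta)=2\sum\beta^i$ and area $2\pi\sum\beta^i\ell_i(u)$ \cite{CO}.

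Let $\NE\subset\Z^m$ be the set of integral classes in the cone of compact curves. This cone is rational polyhedral, and $\varphi(\alpha)=\sum\alpha^i\varphi_i$ is positive on its nonzero elements \cite[Chapter 6]{CLS}. So $\varphi$ has finite sublevel sets on $\NE$. The class of a stable disk lies in the monoid
\[
\Gamma=\{0\}\cup\{\gamma+\alpha\mid 0\neq\gamma\in\Z_{\ge0}^m,\ \alpha\in\NE\}.
\]
Indeed, a nonconstant component meeting the open orbit has a nonzero class in $\Z^m_{\ge0}$, and every nonconstant stable disk has such a component. The other nonconstant components are spheres. For each $u$, only finitely many classes in $\Gamma$ have area below a given bound.

\subsection{Floer theory}

The next proposition is our only input from the theory of holomorphic disks. For compact $X$ it rests on the work of Fukaya-Oh-Ohta-Ono.

\begin{proposition}\label{input}
There are operators $\m_{k,\beta}\colon E^{\otimes k}\to E$ of degree $2-k-\mu(\beta)$, for $k\ge0$ and $\beta\in\Gamma$, independent of $u$, with the following properties.
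\begin{enumerate}
\item[(F1)] They satisfy the gapped $A_\infty$ relations with unit $1$. Moreover $\m_{2,0}(a,a')=(-1)^{|a|}a\wedge a'$, and $\m_{k,0}=0$ for $k\ne2$.
\item[(F2)] For $v\in N$,
\[
i_v\m_{k,\beta}(a_1,\dots,a_k)+\sum_j(-1)^{|a_1|'+\cdots+|a_{j-1}|'}\m_{k,\beta}(a_1,\dots,i_va_j,\dots,a_k)=0 .
\]
\item[(F3)] For $b\in M_\C$,
\[
\m_{k,\beta}(b,\dots,b)=\frac{n_\beta}{k!}\lan{b,\partial\beta}^k\cdot1 .
\]
Here $n_\beta$ is the virtual count of disks of class $\beta$ through a point of $L_u$ if $\mu(\beta)=2$, and is zero otherwise. In particular $n_{\beta_i}=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex torus identifies the moduli spaces of stable disks for different $u$, so we may fix $u$.

Suppose first that $X$ is compact. Below any given area bound, these moduli spaces carry transversal $\TT$-invariant multisections, compatible with the boundary decomposition and with forgetting the inputs \cite[Section 11]{FOOO1}, \cite[Lemma 6.5]{FOOO2}. The operators are $\pm(\ev_0)_*(\ev_1^*a_1\wedge\cdots\wedge\ev_k^*a_k)$, and they preserve invariant forms. Properties (F1) and (F3) are established in these references; see especially \cite[Theorem 11.1 and Lemma 11.8]{FOOO1}. The evaluation maps are equivariant, so $i_v$ commutes with pullback and with integration along the fiber. This gives (F2), as in \cite[Section 3.3]{FS} and \cite{Xiao}.

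We check that the three properties can be kept when the area bound is removed. The numbers $n_\beta$ do not depend on the multisections \cite[Lemma 6.8]{FOOO2}. Consider the polynomial ring over $\C$ in the countably many matrix entries of the $\m_{k,\beta}$. The polynomials which vanish on the truncated systems for all large area bounds form a proper ideal, and this ideal contains the equations (F1)--(F3). The residue field of a maximal ideal containing it has countable dimension over $\C$, and so equals $\C$. This yields a limit system.

Now let $X$ be noncompact. Choose $v_0\in N$ in the interior of $|\Sigma|$, and form the polytopes
\[
P'=\{u\in P\mid\lan{u,v_0}\le K\}\quad(K\gg0),\qquad Q=\{u\in|\Sigma|^\vee\mid\lan{u,v_0}\le1\}.
\]
The function $\psi(v)=-\min_{u\in Q}\lan{u,v}$ is convex and nonnegative, and it vanishes exactly on $|\Sigma|$. The normal fan of $P'+Q$ contains $\Sigma$, and $\psi$ is linear on each of its cones. Resolve this fan without changing its smooth cones \cite[Theorem 11.1.9]{CLS}. We obtain a smooth projective toric variety $\overline X\supset X$ with a nef effective $\mathbb Q$-divisor $D_\infty=\sum_v\psi(v)D_v$ whose support is $\overline X\setminus X$.

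Each component of a stable disk in $(\overline X,L_u)$ meets $D_\infty$ nonnegatively. If the total intersection number is zero, each component is either disjoint from $D_\infty$ or contained in it. By connectedness the stable disk then lies in $X$. So for $\beta\in\Gamma$ the moduli spaces for $X$ and $\overline X$ coincide, and their boundary strata involve only classes in $\Gamma$. The orbit $L_u$ is a moment fiber of $\overline X$, and we take its operators for the classes $\beta\in\Gamma$.
\end{proof}

Everything below holds for any system satisfying (F1)--(F3), so no further property of the chain model or of the limit matters. For $n=1$ these conditions determine the operators, which are therefore those of \cite{FS}.

Let $Y=\Hom(N,\LL^*)$, with coordinates $y_j=y^{e_j}$, and put $z_i=T^{\varphi_i}y^{v_i}$. Then $\val z_i=\ell_i(\val y)$. Let $Y^\circ\subset Y$ be the set where all $\val z_i$ are positive. The disk potential is
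\[
f=\sum_{\beta\in\Gamma}n_\beta z^\beta,\qquad z^\beta=\prod_iz_i^{\beta^i},
\]
and it converges on $Y^\circ$.

\begin{lemma}\label{shape}
We have $f=\tilde f(z_1,\dots,z_m)$ for some $\tilde f\in\LL_0\lan{Z_1,\dots,Z_m}$ congruent to $\sum Z_i$ modulo $\LL_+$. If $X$ is semi-Fano, $f=\sum c_iz_i$ with $c_i\in1+\LL_+$. If $X$ is Fano, $f=\sum z_i$.
\end{lemma}

\begin{proof}
Let $\beta\in\Gamma$ have Maslov index $2$ and differ from all $\beta_i$. Write $\beta=\gamma+\alpha$ as in the definition of $\Gamma$. Then $\alpha\ne0$ and $z^\beta=T^{\varphi(\alpha)}z^\gamma$. Since $\sum\gamma^i=1-c_1(\alpha)$, each $\alpha$ occurs for only finitely many $\beta$. This proves the first assertion. The others follow from $\sum\gamma^i\ge1$.
\end{proof}

\subsection{Category of equivariant Lagrangian branes}\label{category}

Let $G\subset\TT$ be a subtorus of rank $r\ge0$, and choose the basis of $N$ so that $e_1,\dots,e_r$ span the cocharacter lattice $N_G$ of $G$. Fix a level $t\in(\LL^*)^r$ and $\lambda\in N\otimes\LL_+$. Put
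\[
Y_t=\{y\in Y\mid y_j=t_j\text{ for }j\le r\},\qquad Y_t^\circ=Y_t\cap Y^\circ .
\]
Theorem \ref{intro1} is the case $r=0$, where $Y_t=Y$.

A point $y\in Y^\circ$ is the same as a fiber $L_u$, with $u=\val y$, together with a rank one local system of holonomy $T^{-u}y$. Let $A_y$ be $R\otimes E$ with the operations
\[
\m_k=\sum_{\beta\in\Gamma}z^\beta(y)\,\m_{k,\beta}\quad(k\ne1),\qquad \m_1=\sum_{\beta\in\Gamma}z^\beta(y)\,\m_{1,\beta}-i_\nu .
\]
This is the Cartan model of \cite{FS} on $\TT$-invariant forms, with the equivariant parameter specialized to $\nu=\lambda+\sum s_je_j$. By (F1), (F2) and $i_\nu^2=0$, it is a unital curved $A_\infty$ algebra. The nonzero classes in $\Gamma$ have area bounded away from zero, so (A1) holds. By (F3), it is admissible with potential
\begin{equation}\label{Wy}
W_y=f(ye^{\bx})-\sum_{j=1}^n\lambda_jx_j-\sum_{j\le r}s_jx_j .
\end{equation}

Let $\B$ be the set of $y\in Y_t^\circ$ such that $y_j\in T^{\R}\C^*$ for all $j>r$. Every point of $Y^\circ_t$ can be written uniquely as $ye^a$, with $y\in\B$, $a\in\LL_+^n$ and $a_1=\dots=a_r=0$.

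\begin{definition}
The \emph{equivariant Floer category} $\F=\F(X,G,t;\lambda)$ is the union of the $\LL$-linear categories $\Tw(A_y)\otimes_{\LL_0}\LL$ for $y\in\B$, with zero morphisms between different $y$.
\end{definition}

Different points of $\B$ give either disjoint fibers or local systems whose twisted de Rham complex is acyclic, and the morphisms are set to zero in these cases in \cite{FS} as well. That paper also chooses a logarithm of each holonomy, which changes the curvature by a constant and has no other effect.

\section{Matrix factorizations}\label{mfs}

\subsection{Factorizations supported at a point}

We write $[\mathcal C]$ for the homotopy category of a dg category $\mathcal C$. Differentiating $D^2=w$ shows that every partial derivative of $w$ acts null-homotopically on the morphism complexes of $\mf(w)$. The same is true of $w$ itself.

Let $\widehat\OO=\LL[[\xi_1,\dots,\xi_d]]$, and let $w=\sum\xi_jw_j$ be nonzero. The stabilized residue field $\LL^\stab$ is the Koszul factorization with differential $\sum(\xi_j\iota_j+w_j\theta_j)$ on the exterior algebra with $d$ generators. Exchanging $\theta_j$ and $\iota_j$ changes it only by a shift. The cokernel functor is an $\widehat\OO$-linear triangulated equivalence
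\[
[\mf(w)]\simeq D^b(\widehat\OO/w)/D^b_{\mathrm{perf}}(\widehat\OO/w),
\]
and it sends $\LL^\stab$ to the residue field \cite[Section 2]{Dyc}.

Let $\mf_0(w)$ consist of the objects whose endomorphism complex has finite-dimensional cohomology. It is all of $\mf(w)$ if $w$ has an isolated singularity. The following fact is well known; see \cite{Dyc} and \cite[Appendix A]{KMV}.

\begin{lemma}\label{gen}
$\LL^\stab$ split-generates $[\mf_0(w)]$.
\end{lemma}

\begin{proof}
Let $\K\in\mf_0(w)$. For large $l$, all $\xi_j^l$ act by zero on $\K$ in the homotopy category. Taking their cones one after another shows that $\K$ is a summand of its tensor product with the Koszul complex of $\xi_1^l,\dots,\xi_d^l$. The cokernel functor sends this product to a complex with cohomology of finite length. Such a complex is an iterated extension of shifts of the residue field.
\end{proof}

\subsection{Categories of branes for the equivariant potential}

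With the data of Section \ref{category}, consider
\[
F=f-\sum_{j=1}^n\lambda_j\log y_j-\sum_{j\le r}s_j\log(y_j/t_j)
\]
as a function of $(s,y)$. Write $\partial_j=y_j\,\partial/\partial y_j$. Its critical points with $y\in Y^\circ$ are parametrized by
\[
\crit(F)=\{p\in Y_t^\circ\mid\partial_jf(p)=\lambda_j\text{ for all }j>r\}.
\]
The remaining coordinates of such a point are $s_j(p)=\partial_jf(p)-\lambda_j\in\LL_+$, for $j\le r$. The expansion of $F$ at $p$, without its constant term, is
\[
\hat F_p=f(pe^\xi)-f(p)-\sum_{j=1}^n\lambda_j\xi_j-\sum_{j\le r}(s_j(p)+\sigma_j)\xi_j .
\]
It lies in $\widehat\OO_p=\LL[[\sigma_1,\dots,\sigma_r,\xi_1,\dots,\xi_n]]$.

Write $p=ye^a$ with $y\in\B$, and say that $p$ lies over $y$. The substitution $s=s(p)+\sigma$, $x=a+\xi$ defines a homomorphism $S\to\widehat\OO_p$. By \eqref{Wy} it sends $W_y$ to $c(p)+\hat F_p$, where $c(p)=f(p)-\sum\lambda_ja_j$. Let $\crit_{y,\delta}$ be the set of critical points over $y$ with $a\in(T^\delta\LL_0)^n$.

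\begin{lemma}\label{points}
The maximal ideals of $\OO_\delta$ containing all partial derivatives of $W_y$ are the points $(s(p),a)$ with $p=ye^a\in\crit_{y,\delta}$. The completion of $\OO_\delta$ at such a point is $\widehat\OO_p$. If $\crit(F)$ is finite, every $\hat F_p$ has an isolated singularity.
\end{lemma}

\begin{proof}
We have $\partial W_y/\partial s_j=-x_j$ and $\partial W_y/\partial x_j=(\partial_jf)(ye^{\bx})-\nu_j$, which gives the first two assertions. A quotient of a Tate algebra with finitely many maximal ideals is finite-dimensional, by Noether normalization \cite{BGR}. This gives the third.
\end{proof}

In particular $\hat F_p\ne0$. This is clear for $r>0$, and for $r=0$ the set $\crit(F)$ is finite by Proposition \ref{finite}.

\begin{definition}
$\br(F)$ is the full dg subcategory of $\prod_{p\in\crit(F)}\mf(\hat F_p)$ on the objects whose endomorphism complex has finite-dimensional cohomology.
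\end{definition}

Each object of $[\br(F)]$ is a finite sum of objects of the categories $[\mf_0(\hat F_p)]$. By Lemma \ref{gen}, the stabilized residue fields $\LL_p^\stab$ split-generate $[\br(F)]$. If $\crit(F)$ is finite, $\br(F)$ is the whole product, as in \cite{FS}, and $[\br(F)]$ is idempotent complete \cite[Section 5]{Dyc}.

\section{Equivariant homological mirror symmetry}\label{hms}

\subsection{The main theorem}

Let $p=ye^a\in\crit(F)$. Since $a_j=0$ for $j\le r$, we have $W_y|_{x=a}=c(p)\in\LL_0$. So $B_p=(\C,\sum a_j\theta_j)$ is a rank one brane in $\Tw(A_y)$.

\begin{theorem}\label{main}
Let $X$ be a semi-projective toric manifold, $G\subset\TT$ a subtorus of rank $r\ge0$, $t\in(\LL^*)^r$ and $\lambda\in N\otimes\LL_+$. There is a cohomologically fully faithful $A_\infty$ functor
\[
\Phi\colon\F(X,G,t;\lambda)\longrightarrow\br(F)_\infty
\]
such that the objects $\Phi(B_p)$, for $p\in\crit(F)$, split-generate $[\br(F)]$. Hence $\Phi$ is a Morita equivalence, and the branes $B_p$ split-generate $\F(X,G,t;\lambda)$.
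\end{theorem}

\begin{proof}
\emph{The functor.} For a brane $B\in\Tw(A_y)$ of curvature $c$, set
\[
\Phi(B)_p=\begin{cases}\K(B)\otimes_S\widehat\OO_p&\text{if $p$ lies over $y$ and $c(p)=c$,}\\0&\text{otherwise.}\end{cases}
\]
On morphisms, let $\Phi_k$ be obtained from $\Psi_k$ by the same extension of scalars. This is an $A_\infty$ functor to $\prod_p\mf(\hat F_p)_\infty$. If two branes have different $y$ or different $c$, the morphism complexes on both sides are zero.

\emph{Full faithfulness.} Let $B_0,B_1$ have the same $y$ and the same $c$. Denote by $H_p$ the cohomology of $\Hom(\Phi(B_1)_p,\Phi(B_0)_p)$. For small $\delta$, Proposition \ref{ff} gives an isomorphism $HF(B_0,B_1)\cong H^*(H_\delta)$. By Lemma \ref{proper}, $H^*(H_\delta)$ is an $\OO_\delta$-module of finite length. It is therefore the product of its completions at the maximal ideals of $\OO_\delta$.

This module is killed by $W_y-c$ and by the partial derivatives of $W_y$. By Lemma \ref{points}, it is supported at points $p\in\crit_{y,\delta}$ with $c(p)=c$. The ring $\widehat\OO_p$ is flat over $\OO_\delta$, so the completion at such a point is $H_p$. Thus $\Phi_1$ induces an isomorphism
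\[
HF(B_0,B_1)\xrightarrow{\ \sim\ }\prod_{p\in\crit_{y,\delta}}H_p
\]
for every small $\delta$. As $\delta$ decreases to zero, the sets $\crit_{y,\delta}$ increase and exhaust the critical points over $y$. The left side does not change, so $H_p=0$ for every point that is added. Hence $HF(B_0,B_1)\cong\prod_{p\in\crit(F)}H_p$. This proves full faithfulness. Taking $B_0=B_1$ shows that $\Phi$ takes values in $\br(F)$.

\emph{Generation.} Let $p=ye^a$. By Proposition \ref{koszul}, $\K(B_p)$ is isomorphic to a Koszul factorization on which $[D',\iota_j]=x_j-a_j$. At any other critical point $q$ over $y$, some $x_j-a_j$ is invertible, so $\Phi(B_p)_q$ is contractible. At $p$ we obtain the factorization with differential $\sum(\xi_j\theta_j+w_j\iota_j)$, where $\hat F_p=\sum\xi_jw_j$.

Its tensor product with the Koszul complex of $\sigma_1,\dots,\sigma_r$ is, up to shift, the factorization $\LL_p^\stab$ associated with $\hat F_p=\sum\xi_jw_j+\sum\sigma_j\cdot0$. So $\LL_p^\stab$ is obtained from $\Phi(B_p)$ by $r$ cones and a shift. By Lemma \ref{gen}, the $\Phi(B_p)$ split-generate $[\br(F)]$.

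A cohomologically fully faithful functor remains so on the split-closed derived categories. The last assertions follow.
\end{proof}

\subsection{The case of evaluated parameters}

Take $r=0$, and write $\F(X;\lambda)$ for the Floer category.

\begin{corollary}\label{numerical}
Let $X$ be semi-projective and $\lambda\in N\otimes\LL_+$.
\begin{enumerate}
\item The set $\crit(F)$ is finite, $\F(X;\lambda)$ is Morita equivalent to $\prod_p\mf(\hat F_p)$, and $\Phi(B_p)\cong\LL_p^\stab$ up to shift.
\item If $X$ is semi-Fano, $\crit(F)$ is the set of all critical points of $F$ in $Y$. If $X$ is Fano, $F=\sum z_i-\sum\lambda_j\log y_j$.
\item The Hochschild cohomology of $\F(X;\lambda)$ is the product of the Jacobian rings of the $\hat F_p$. For compact $X$ its dimension is $\dim H^*(X;\C)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{finite} and the proof of Theorem \ref{main}. Part (2) follows from Proposition \ref{inside} and Lemma \ref{shape}.

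Hochschild cohomology is Morita invariant, and for an isolated hypersurface singularity it is the Jacobian ring \cite[Section 6]{Dyc}. For compact $X$ and $f$ as in Lemma \ref{shape}, it is shown in \cite[Appendix A]{FS} that the ring of analytic functions on $\val^{-1}(P)$, modulo the $\partial_jf-\lambda_j$, has dimension $\dim H^*(X;\C)$. All points of this ring lie in $Y^\circ$ by Proposition \ref{finite}. This gives (3).
\end{proof}

For $X=\C$ or $\C P^1$, the category in the main theorem of \cite{FS} consists of the $B_p$, with zero morphisms between distinct objects. Its inclusion in $\F(X;\lambda)$ is cohomologically fully faithful, because $HF(B_p,B_q)=0$ for $p\neq q$ by Corollary \ref{numerical} (1). So we recover that theorem.

\begin{remark}\label{sharp}
Suppose that $\lambda\in N\otimes\LL_0$ has nonzero reduction $\bar\lambda\in N_\C$, and choose $\theta\in M_\C$ with $\lan{\theta,\bar\lambda}=1$. Lemma \ref{pert}, with $h=-\theta\wedge{}$, shows that every Floer complex is acyclic. For compact Fano $X$, however, $F$ has critical points in $Y$, by the dimension formula just quoted. Thus the condition $\lambda\in N\otimes\LL_+$ is necessary for an equivalence with the matrix factorizations of Givental's potential on $Y$.
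\end{remark}

\subsection{The case of a gauged subtorus}

Let $0<r<n$. The restriction $F|_{Y_t}$ does not involve $s$, and its critical set in $Y^\circ_t$ is $\crit(F)$. Let $\hat F_p|_{Y_t}\in\LL[[\xi_{r+1},\dots,\xi_n]]$ be obtained by setting $\xi_1=\dots=\xi_r=0$. When $\crit(F)$ is finite, put $\br(F|_{Y_t})=\prod_p\mf(\hat F_p|_{Y_t})$.

\begin{corollary}\label{gauged}
Suppose that $\crit(F)$ is finite, as is the case when $\val t$ is a regular value of the moment map of $G$. Then the split-closed derived category of $\F(X,G,t;\lambda)$ is equivalent to $[\br(F|_{Y_t})]$.
\end{corollary}

\begin{proof}
Finiteness at a regular value is Proposition \ref{finite}. Since $\hat F_p$ has no linear terms, we can write
\[
\hat F_p=\hat F_p|_{Y_t}+\sum_{j\le r}\xi_j\,(g_j(\xi)-\sigma_j)\quad\text{with }g_j(0)=0 .
\]
Take $g_j-\sigma_j$ as new coordinates in place of $\sigma_j$. Kn\"orrer periodicity \cite{Kno} then gives $[\mf(\hat F_p)]\simeq[\mf(\hat F_p|_{Y_t})]$, and we apply Theorem \ref{main}.
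\end{proof}

\begin{remark}
Let $X=\C^m$, and let $\val t$ be a regular value. The symplectic quotient $X'$ is a toric orbifold. Here $F|_{Y_t}$ is the function $\sum(z_i-\lambda_i\log z_i)$ on the torus cut out by the charges of $G$. This is the potential of Givental and Hori-Vafa \cite{Giv,HV} for $X'$, with no correction terms even if $X'$ is not Fano. Corollary \ref{gauged} gives a Floer category mirror to its part over the interior of the moment polyhedron of $X'$. Woodward \cite{Woo} obtained the nonequivariant form of this potential from quasimap Floer theory.
\end{remark}

\begin{remark}
At a singular value the critical set can be infinite. For $X=\C^2$, $N_G=\Z(1,-1)$, $t=-1$ and $\lambda=0$, the function $f=z_1+z_2$ vanishes on $Y_t$. So $\crit(F)$ is the whole curve $Y_t^\circ$. Theorem \ref{main} still applies.
\end{remark}

\appendix
\section{The critical locus}\label{app}

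Put $\tau=\val t$ and $P_\tau=\{u\in P\mid\lan{u,e_j}=\tau_j\text{ for }j\le r\}$. The value $\tau$ is regular exactly when, for every $u\in P_\tau$, the vectors $v_i$ with $\ell_i(u)=0$ are linearly independent modulo $N_G$. For $r=0$ this always holds, because $\Sigma$ is smooth. By Lemma \ref{shape}, $f$ is defined on $\val^{-1}(P)$.

\begin{proposition}\label{finite}
Suppose that $\tau$ is regular. Then the set
\[
\mathcal C=\{y\in Y_t\mid\val y\in P,\ \partial_jf(y)=\lambda_j\text{ for }j>r\}
\]
is finite and contained in $Y^\circ$.
\end{proposition}

\begin{proof}
We may assume $P_\tau\ne\emptyset$. Let $\mathfrak a\subset\LL_0\lan{Z_1,\dots,Z_m}$ be the closed ideal of series vanishing at $z(y)$ for all $y\in\mathcal C$. Let $\bar{\mathfrak a}\subset\C[Z]$ be its reduction modulo $\LL_+$. By Lemma \ref{shape},
\begin{equation}\label{linear}
\sum_i\lan{\theta_j,v_i}Z_i\in\bar{\mathfrak a}\qquad(j>r).
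\end{equation}

Let $I\subset\{1,\dots,m\}$ be such that the $\ell_i$, $i\in I$, have no common zero on $P_\tau$. The minimum $\kappa$ of $\sum_{i\in I}\ell_i$ on $P_\tau$ is positive. By linear programming duality, there are $a_i\ge0$ such that
\[
\sum_{i\in I}\ell_i(u)=\kappa+\sum_{i=1}^ma_i\ell_i(u)\quad\text{whenever $\lan{u,e_j}=\tau_j$ for all $j\le r$.}
\]
The $a_i$ can be taken rational, since the dual optimum is attained at a vertex of a rational polyhedron. Let $l$ be a common denominator. Then $\prod_{i\in I}z_i^l\big/\prod_iz_i^{la_i}$ is constant on $Y_t$, of valuation $l\kappa>0$. Hence $\prod_{i\in I}Z_i^l\in\bar{\mathfrak a}$.

Let $\bar z\in\C^m$ be a zero of $\bar{\mathfrak a}$. By the last paragraph, the $\ell_i$ with $\bar z_i\ne0$ have a common zero on $P_\tau$. The corresponding $v_i$ are then independent modulo $N_G$, and \eqref{linear} forces $\bar z=0$. By the Nullstellensatz, $\bar{\mathfrak a}$ contains all monomials of some degree $K$.

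So there is $\epsilon>0$ such that every monomial of degree $K$ lies in $\mathfrak a+T^\epsilon\LL_0\lan Z$. In particular $\val z_i>0$ on $\mathcal C$. Moreover every series is congruent modulo $\mathfrak a$ to a polynomial of degree less than $K$ plus a multiple of $T^\epsilon$. Iterating, we find that $\LL_0\lan Z/\mathfrak a$ is a finitely generated $\LL_0$-module. It therefore has finitely many $\LL_0$-points. Finally, $z(y)$ determines $y$, because the $v_i$ generate $N$.
\end{proof}

\begin{proposition}\label{inside}
Let $X$ be semi-Fano and $\lambda\in N\otimes\LL_+$. If $y\in Y$ satisfies $\partial_jf(y)=\lambda_j$ for all $j$, then $y\in Y^\circ$.
\end{proposition}

\begin{proof}
By Lemma \ref{shape}, the equations read $\sum c_iz_iv_i=\lambda$. Put $u=\val y$ and $\kappa=\min_i\ell_i(u)$, and suppose that $\kappa\le0$. Let $I=\{i\mid\ell_i(u)=\kappa\}$. The coefficient of $T^\kappa$ gives a nontrivial linear relation among the $v_i$ with $i\in I$. So these vectors do not lie in one cone of $\Sigma$.

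Since $|\Sigma|$ is convex, $\sum_{i\in I}v_i=\sum a_iv_i$ for some integers $a_i\ge0$ supported on a maximal cone. The function $\sum_{i\in I}\ell_i-\sum a_i\ell_i$ is constant. Evaluating it at the vertex of $P$ dual to that cone shows that it is positive. Since the anticanonical divisor is nef, convexity of its support function gives $|I|\ge\sum a_i$. Therefore
\[
0<\sum_{i\in I}\ell_i(u)-\sum_ia_i\ell_i(u)\le\kappa\Big(|I|-\sum_ia_i\Big)\le0 ,
\]
which is a contradiction.
\end{proof}

\end{document}
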